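\documentclass[a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{paralist}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\SU}{SU}

\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Interlacing Zeros and the Failure of Infinite Log-Convexity for Hoggatt Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle two conjectures of Fang, Zhang, and Zhao on Hoggatt sums, which enumerate plane partitions in boxes of a fixed height $m$ and include the Catalan and Baxter numbers. We prove that the $(q,t)$-Hoggatt sums have real and interlacing zeros in $t$ for every $q>0$, with an explicit separation between the zeros. In contrast, the Hoggatt sums were conjectured to be infinitely log-convex for all $m\ge2$, and we show that this fails for every $m\ge4$.
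\end{abstract}

\section{Introduction}

Hoggatt sums were introduced by Fielder and Alford \cite{FA89}. For $m=1,2,3$, they are the powers of $2$, the Catalan numbers, and the Baxter numbers, respectively. In general, they count boxed plane partitions or, equivalently, families of $m$ nonintersecting lattice paths. Dilks \cite{Dil15} refined them to polynomials in two variables $q$ and $t$.

The analytic behaviour of these objects has recently received some attention. Fang, Zhang, and Zhao \cite{FZZ25} proved that the polynomials have real and interlacing zeros if $q=1$ and that the Baxter numbers are $2$-log-convex. Still for $q=1$, strong log-convexity with respect to $t$ was established by Liu and Mao \cite{LM26} for $m=3$ and by Chern and Shi \cite{CS26} for all $m$. In particular, all Hoggatt sums are log-convex. In this paper, we deal with the zeros for $q\ne1$ and with log-convexity of higher order. We first fix the definitions.

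\begin{definition}
Let $\PP(k,l,m;q)$ be the volume generating function of plane partitions in a $k\times l\times m$ box. For $m\ge1$ and $n\ge0$, the \emph{$(q,t)$-Hoggatt sum} is
\[
H_n(q,t)\coloneqq\sum_{k=0}^{n}q^{m\binom{k+1}{2}}\PP(k,n-k,m;q)\,t^k,
\]
and the \emph{Hoggatt sum} is $h_n\coloneqq H_n(1,1)$. We suppress $m$ in the notation.
\end{definition}

\begin{definition}
For a sequence $a=(a_n)$, let $(\LL a)_n\coloneqq a_{n-1}a_{n+1}-a_n^2$ whenever the right-hand side is defined. The sequence is \emph{$j$-log-convex} if $\LL a,\dots,\LL^ja$ have nonnegative terms. It is \emph{infinitely log-convex} if this holds for all $j$; see \cite{CX11}.
\end{definition}

Table~\ref{tab:example} shows the Hoggatt sums for $m=4$ together with the first two iterates of $\LL$.

\begin{table}[ht]
\centering
\caption{The Hoggatt sums for $m=4$.}
\label{tab:example}
\begin{tabular}{crrr}
\toprule
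$n$ & $h_n$ & $(\LL h)_n$ & $(\LL^2h)_n$\\
\midrule
1 & 2 & & \\
2 & 7 & 15 & \\
3 & 32 & 215 & 22400\\
4 & 177 & 4575 & 8967705\\
5 & 1122 & 139062 & 5312555556\\
6 & 7898 & 5388152 & 6332625182576\\
7 & 60398 & 254309640 & 10985704681554720\\
8 & 494078 & 14041752660 & \\
9 & 4274228 & & \\
\bottomrule
\end{tabular}
\end{table}

In \cite[Section~4]{FZZ25}, it is conjectured that both of the following questions have an affirmative answer. The first conjecture was tested for $1\le q\le10$ and $n\le15$; the second one is \cite[Conjecture~4.3]{FZZ25}.

\begin{problem}\label{prob}
Fix $m\ge2$.
\begin{compactenum}[(a)]
\item Do the polynomials $H_n(q,t)$ form a Sturm sequence in $t$ also for $q\ne1$? That is, are their zeros real, and do the zeros of consecutive polynomials interlace?
\item Is $(h_n)_{n\ge1}$ infinitely log-convex?
\end{compactenum}
\end{problem}

The answer to (a) is affirmative for all positive $q$. In fact, one of the two interlacing inequalities can be improved by a factor of $q^{\pm m}$.

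\begin{theorem}\label{thm:zeros}
Let $m\ge2$, $q>0$, and $q\ne1$. For $n\ge1$, the polynomial $H_n(q,t)$ has $n$ simple zeros $-\rho_{n,i}$ with $0<\rho_{n,1}<\dots<\rho_{n,n}$. For $1\le i\le n$, they satisfy
\begin{align}
\rho_{n+1,i}&<\rho_{n,i}<q^m\rho_{n+1,i+1} &&\text{if } q<1,\label{eq:small}\\
q^m\rho_{n+1,i}&<\rho_{n,i}<\rho_{n+1,i+1} &&\text{if } q>1.\label{eq:large}
\end{align}
\end{theorem}

The answer to (b) is negative in general.

\begin{theorem}\label{thm:convex}
For every $m\ge4$, the sequence $(h_n)_{n\ge1}$ is not infinitely log-convex. More precisely, $(\LL^4h)_5<0$ if $m\in\{4,5\}$, and $(\LL^3h)_4<0$ if $m\ge6$.
\end{theorem}

As the Catalan numbers are known to be infinitely log-convex \cite{WZ16}, this decides (b) for every $m\ne3$. The case of the Baxter numbers, which is stated separately as \cite[Conjecture~4.2]{FZZ25}, remains open.

The paper is organised as follows. Section~\ref{sec:rep} provides two representations of the Hoggatt sums, one by $q$-difference operators and one as polynomials in $m$. They lead to the proofs of Theorems~\ref{thm:zeros} and~\ref{thm:convex} in Sections~\ref{sec:zeros} and~\ref{sec:convex}, respectively. Section~\ref{sec:remarks} contains a consequence for $\gamma$-expansions, an explanation of the failure for large $m$, and some comments on the remaining case.

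\section{Two representations}
\label{sec:rep}

Write $(x;q)_n\coloneqq\prod_{i=0}^{n-1}(1-xq^i)$ and $(q)_n\coloneqq(q;q)_n$. Both representations come from MacMahon's formula \cite[Section~7.21]{Sta99}, which states for $k+l=n$ that
\begin{equation}\label{eq:macmahon}
\PP(k,l,m;q)=\prod_{i=1}^{k}\prod_{j=1}^{l}\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}}
=\prod_{j=0}^{m-1}\frac{(q)_{n+j}\,(q)_j}{(q)_{k+j}\,(q)_{n-k+j}}.
\end{equation}
Complementing a plane partition in its box gives $\PP(k,l,m;q^{-1})=q^{-klm}\PP(k,l,m;q)$. Hence
\begin{equation}\label{eq:reciprocity}
H_n(q^{-1},t)=H_n\bigl(q,q^{-m(n+1)}t\bigr),
\end{equation}
so it suffices to study $q<1$.

\subsection{Hoggatt sums and difference operators}

Fix $0<q<1$ and abbreviate $H_n(t)=H_n(q,t)$. For $0<b\le1$, we define two commuting families of operators on polynomials of degree at most $N$:
\[
D_b\sum_k c_kt^k\coloneqq\sum_k(1-bq^k)c_kt^k,\qquad
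\widetilde D_{N,b}\sum_k c_kt^k\coloneqq\sum_k(1-bq^{N-k})c_kt^k.
\]
They allow us to pass from $H_{n+1}$ to $H_n$ in two ways, by shortening either of the two variable sides of the boxes.

\begin{proposition}\label{prop:lowering}
For $n\ge0$, we have
\begin{align}
\widetilde D_{n+1,1}\,\widetilde D_{n+1,q}\cdots\widetilde D_{n+1,q^{m-1}}\,H_{n+1}(t)&=(q^{n+1};q)_m\,H_n(t),\label{eq:top}\\
D_1\,D_q\cdots D_{q^{m-1}}\,H_{n+1}(t)&=(q^{n+1};q)_m\,q^mt\,H_n(q^mt).\label{eq:bottom}
\end{align}
\end{proposition}

\begin{proof}
Let $c_{n,k}$ be the coefficient of $t^k$ in $H_n$. For $0\le k\le n$, \eqref{eq:macmahon} yields
\[
\frac{c_{n+1,k}}{c_{n,k}}=\frac{(q^{n+1};q)_m}{(q^{n+1-k};q)_m},\qquad
\frac{c_{n+1,k+1}}{c_{n,k}}=q^{m(k+1)}\frac{(q^{n+1};q)_m}{(q^{k+1};q)_m}.
\]
Moreover, $\widetilde D_{n+1,1}$ annihilates $t^{n+1}$, and $D_1$ annihilates the constant term.
\end{proof}

\subsection{Hoggatt sums as polynomials in \texorpdfstring{$m$}{m}}

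By \eqref{eq:macmahon}, $h_n$ is a polynomial in $m$. We need the first seven of these polynomials:
\begin{align*}
h_1&=2,\qquad h_2=m+3,\qquad h_3=m^2+3m+4,\\
h_4&=2+\tfrac12\tbinom{m+3}{3}(m+6),\qquad h_5=2+\tfrac13\tbinom{m+4}{4}(m^2+5m+12),\\
h_6&=2+\tfrac1{72}\tbinom{m+5}{5}(m^4+18m^3+107m^2+258m+360),\\
h_7&=2+\tfrac1{720}\tbinom{m+6}{6}(m^6+21m^5+193m^4+987m^3+2902m^2+4536m+4320).
\end{align*}
Multiplying out, we find
\begin{equation}\label{eq:Lh}
\bigl((\LL h)_2,\dots,(\LL h)_6\bigr)=(m^2-1)\left(1,\frac{p_3}{12},\frac{p_4}{144},\frac{p_5}{103680},\frac{p_6}{8640^2}\right),
\end{equation}
where
\[
p_3=m^3+3m^2+12m+12,\qquad p_4=m^6+12m^5+55m^4+132m^3+232m^2+288m+144,
\]
and the coefficients of $p_5$ and $p_6$ are listed in Table~\ref{tab:coeffs}. The table also lists the coefficients of
\[
\underline p_5\coloneqq(m+2)^9(m^2+7m+36),\qquad
\overline p_6\coloneqq(m+2)^{12}(m^4+24m^3+220m^2+952m+18225).
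\]

\begin{table}[ht]
\centering
\caption{The coefficients of $m^d$.}
\label{tab:coeffs}
\begin{tabular}{rrrrr}
\toprule
$d$ & $\underline p_5$ & $p_5$ & $p_6$ & $\overline p_6$\\
\midrule
16 & & & 1 & 1\\
15 & & & 48 & 48\\
14 & & & 1060 & 1060\\
13 & & & 14328 & 14328\\
12 & & & 133270 & 149313\\
11 & 1 & 1 & 910536 & 1291352\\
10 & 25 & 25 & 4765724 & 8896712\\
9 & 306 & 306 & 19639464 & 46712160\\
8 & 2328 & 2430 & 64642817 & 184039152\\
7 & 11904 & 13521 & 170137224 & 543648512\\
6 & 42336 & 53025 & 354662552 & 1204912896\\
5 & 106176 & 145052 & 577905888 & 1994642432\\
4 & 187392 & 277880 & 731743632 & 2432167680\\
3 & 228096 & 388896 & 725628672 & 2122708992\\
2 & 182528 & 418320 & 559747584 & 1256015872\\
1 & 86528 & 311040 & 298598400 & 451796992\\
0 & 18432 & 103680 & 74649600 & 74649600\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:bounds}
For $m\ge2$, we have
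\[
p_3>(m+2)^2(m-1),\qquad p_4<(m+2)^6,\qquad p_5>\underline p_5,\qquad p_6<\overline p_6.
\]
\end{proposition}

\begin{proof}
In the first two inequalities, the differences are $12m+16$ and $5m^4+28m^3+8m^2-96m-80$, which are positive for $m\ge2$. The other two follow by comparing coefficients in Table~\ref{tab:coeffs}.
\end{proof}

\section{The proofs}

\subsection{Interlacing of the zeros}
\label{sec:zeros}

Let $0<q<1$. We control the ratios of consecutive zeros, which are also known as the logarithmic mesh. This is a standard device for $q$-difference operators; see Lamprecht \cite{Lam16}.

\begin{definition}
A polynomial of degree $N$ with positive coefficients is \emph{$q$-spaced} if its zeros are $-\rho_1,\dots,-\rho_N$ with $\rho_1>0$ and $\rho_i\le q\rho_{i+1}$ for $1\le i<N$. It is \emph{strictly $q$-spaced} if all these inequalities are strict.
\end{definition}

\begin{lemma}\label{lem:move}
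Let $f$ be $q$-spaced with zeros $-\rho_1,\dots,-\rho_N$, and set $\rho_0=0$ and $\rho_{N+1}=\infty$.
\begin{compactenum}[(a)]
\item The zeros of $D_bf$ are $-\sigma_1,\dots,-\sigma_N$ with $q^{-1}\rho_{i-1}\le\sigma_i\le\rho_i$. Here, $\sigma_1=0$ if and only if $b=1$.
\item The zeros of $\widetilde D_{N,b}f$ are $-\tau_i$ with $\rho_i\le\tau_i\le q\rho_{i+1}$, where $1\le i\le N$ if $b<1$ and $1\le i\le N-1$ if $b=1$.
\end{compactenum}
For $b<1$, both polynomials are $q$-spaced of degree $N$. If $f$ is strictly $q$-spaced, then $\sigma_i<\rho_i<\tau_i$, and for $b<1$ both polynomials are strictly $q$-spaced.
\end{lemma}

\begin{proof}
Assume first that $f$ is strictly $q$-spaced. Let $F(s)=f(-s)$ and
\[
G(s)=(D_bf)(-s)=F(s)-bF(qs).
\]
The sign of $F$ on $(\rho_{i-1},\rho_i)$ is $(-1)^{i-1}$. This interval contains $q\rho_i$, so $G(\rho_i)=-bF(q\rho_i)$ has sign $(-1)^i$. For $i\ge2$, it also contains $q^{-1}\rho_{i-1}$, so $G(q^{-1}\rho_{i-1})=F(q^{-1}\rho_{i-1})$ has sign $(-1)^{i-1}$. Thus, $G$ has a zero $\sigma_i\in(q^{-1}\rho_{i-1},\rho_i)$ for each $i\ge2$. Since $G(0)=(1-b)F(0)$, there is a further zero $\sigma_1\in[0,\rho_1)$, which vanishes exactly for $b=1$. These are all $N$ zeros, and they satisfy $\sigma_i<\rho_i<q\sigma_{i+1}$.

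If $f$ is merely $q$-spaced, we replace $\rho_i$ by $(1+\varepsilon)^i\rho_i$ and let $\varepsilon$ tend to $0$. This proves (a).

For (b), consider the reversal $f^*(t)=t^Nf(1/t)$. It preserves (strict) $q$-spacing and satisfies $(\widetilde D_{N,b}f)^*=D_bf^*$. The claim follows by applying (a) to $f^*$ and taking reciprocals of the nonzero roots.
\end{proof}

We also use two classical results; see \cite{RS02}.
\begin{compactitem}
\item \emph{Laguerre's theorem.} If $\sum_kc_kt^k$ is a real polynomial with only real zeros and $0<p\le1$, then $\sum_kp^{k^2}c_kt^k$ has only real zeros.
\item \emph{The Hermite--Kakeya--Obreschkoff theorem.} Two real polynomials have real and weakly interlacing zeros if and only if every nonzero real linear combination of them has only real zeros.
\end{compactitem}

\begin{lemma}\label{lem:spaced}
For $m,n\ge1$, the polynomial $H_n$ is $q$-spaced.
\end{lemma}

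\begin{proof}
A polynomial $f$ with positive coefficients is $q$-spaced if and only if $f(t)$ and $f(qt)$ have real and weakly interlacing zeros. The map $t^k\mapsto p^{k^2}t^k$ is linear and commutes with $f(t)\mapsto f(qt)$. By the two theorems above, it therefore preserves $q$-spacing for $0<p\le1$. The same is true for $t\mapsto ct$ with $c>0$.

By the $q$-binomial theorem,
\[
\sum_{k=0}^nq^{\binom{k+1}{2}}\frac{(q)_n}{(q)_k(q)_{n-k}}\,t^k=\prod_{i=1}^n(1+q^it),
\]
which is $q$-spaced. Hence, so is
\[
g(t)\coloneqq\sum_{k=0}^n\frac{q^{m\binom{k+1}{2}}}{(q)_k(q)_{n-k}}\,t^k.
\]
By \eqref{eq:macmahon}, we obtain a positive multiple of $H_n$ if we multiply the coefficient of $t^k$ in $g$ by
\[
\prod_{j=1}^{m-1}\frac{(q;q)_\infty^2}{(q)_{k+j}(q)_{n-k+j}}
=\prod_{j=1}^{m-1}\prod_{i>j}(1-q^iq^k)(1-q^iq^{n-k}).
\]
Each finite truncation of this product corresponds to a composition of operators $D_b$ and $\widetilde D_{n,b}$ with $b<1$. By Lemma~\ref{lem:move}, it produces a $q$-spaced polynomial. The limit has degree $n$ and positive coefficients, so it is $q$-spaced by the continuity of the zeros.
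\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Let $q<1$. We apply the operators in \eqref{eq:top} to $H_{n+1}$ one at a time, with $\widetilde D_{n+1,1}$ last. By Lemmas~\ref{lem:move} and~\ref{lem:spaced}, the polynomial is $q$-spaced of degree $n+1$ before each step, and no step decreases the $i$\textsuperscript{th} smallest modulus of a zero for $i\le n$. Thus,
\[
\rho_{n+1,i}\le\rho_{n,i}.
\]

Similarly, we apply the operators in \eqref{eq:bottom} with $D_1$ last. Now no step increases the $(i+1)$\textsuperscript{st} smallest modulus. The zeros of $tH_n(q^mt)$ have the moduli $0,q^{-m}\rho_{n,1},\dots,q^{-m}\rho_{n,n}$, so
\[
q^{-m}\rho_{n,i}\le\rho_{n+1,i+1}.
\]

Together, the two inequalities show that $H_{n+1}$ is $q^m$-spaced. Since $m\ge2$, it is strictly $q$-spaced. We can therefore repeat both arguments with the strict version of Lemma~\ref{lem:move}, which proves \eqref{eq:small}.

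Finally, \eqref{eq:reciprocity} shows that replacing $q$ by $q^{-1}$ multiplies $\rho_{n,i}$ by $q^{m(n+1)}$. This turns \eqref{eq:small} into \eqref{eq:large}.
\end{proof}

\subsection{Failure of infinite log-convexity}
\label{sec:convex}

For a sequence $a$, we set $r_n(a)\coloneqq a_{n-1}a_{n+1}/a_n^2$. If $a_{n-1}$, $a_n$, and $a_{n+1}$ are nonzero, then
\[
(\LL a)_{n\pm1}=a_{n\pm1}^2\bigl(r_{n\pm1}(a)-1\bigr),\qquad
(\LL a)_n=a_{n-1}a_{n+1}\bigl(1-r_n(a)^{-1}\bigr).
\]
Consequently, $(\LL^2a)_n$ is negative if and only if
\begin{equation}\label{eq:criterion}
\bigl(r_{n-1}(a)-1\bigr)\bigl(r_{n+1}(a)-1\bigr)<\bigl(1-r_n(a)^{-1}\bigr)^2.
\end{equation}
So it suffices to find a large ratio between two ratios that are close to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We verify \eqref{eq:criterion} for $a=\LL^2h$ and $n=5$ if $m\in\{4,5\}$, and for $a=\LL h$ and $n=4$ if $m\ge6$. In the latter case, \eqref{eq:Lh} gives
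\begin{equation}\label{eq:ratios}
r_3(a)=\frac{p_4}{p_3^2},\qquad r_4(a)=\frac{p_3p_5}{60\,p_4^2},\qquad r_5(a)=\frac{p_4p_6}{p_5^2}.
\end{equation}

\emph{The cases $4\le m\le10$.} The three ratios are displayed in Table~\ref{tab:small}. For $m=4$, they come from Table~\ref{tab:example}. For $m=5$, they come from
\[
(h_1,\dots,h_9)=(2,\,8,\,44,\,310,\,2606,\,25202,\,272582,\,3233738,\,41454272),
\]
and for $m\ge6$ from \eqref{eq:ratios}.

\begin{table}[ht]
\centering
\caption{The ratios in \eqref{eq:criterion}, truncated after four decimal places.}
\label{tab:small}
\begin{tabular}{cccccc}
\toprule
$m$ & $a$ & $n$ & $r_{n-1}(a)$ & $r_n(a)$ & $r_{n+1}(a)$\\
\midrule
4 & $\LL^2h$ & 5 & 1.4797 & 2.0121 & 1.4553\\
5 & $\LL^2h$ & 5 & 1.1858 & 2.8685 & 1.4269\\
6 & $\LL h$ & 4 & 1.5017 & 1.8376 & 1.3853\\
7 & $\LL h$ & 4 & 1.4857 & 2.1023 & 1.4168\\
8 & $\LL h$ & 4 & 1.4643 & 2.4047 & 1.4355\\
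9 & $\LL h$ & 4 & 1.4412 & 2.7435 & 1.4447\\
10 & $\LL h$ & 4 & 1.4182 & 3.1180 & 1.4470\\
\bottomrule
\end{tabular}
\end{table}

For $m\ne6$, the outer ratios lie in $(1,\frac32)$ and the middle one exceeds $2$. So $\frac14$ lies strictly between the two sides of \eqref{eq:criterion}. For $m=6$, the left-hand side is less than $0.502\cdot0.386<0.2$, whereas the right-hand side exceeds $0.455^2>0.2$.

\emph{The cases $m\ge11$.} We have
\begin{align*}
p_4-p_3^2&=6m^5+22m^4+36m^3+16m^2,\\
13p_3^2-9p_4&=m^4(4m^2-30m-66)+60m^3+720m^2+1152m+576.
\end{align*}
Both expressions are positive, so $0<r_3(a)-1<\frac49$. Next, Proposition~\ref{prop:bounds} yields
\[
r_5(a)<\frac{m^4+24m^3+220m^2+952m+18225}{(m^2+7m+36)^2}
=2-\frac{m^4+4m^3+22m^2+56m-15633}{(m^2+7m+36)^2}<2
\]
and
\[
r_4(a)>\frac{(m-1)(m^2+7m+36)}{60(m+2)}=3+\frac{(m-11)(m^2+17m+36)}{60(m+2)}\ge3.
\]
Hence, the left-hand side of \eqref{eq:criterion} is less than $\frac49$ and the right-hand side is greater than $\frac49$.
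\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\subsection{A consequence for \texorpdfstring{$\gamma$}{gamma}-expansions}

Dilks \cite{Dil15} as well as Krattenthaler and Wachs studied $q$-analogues of $\gamma$-expansions; see \cite{Tev26} for an account. The separation in Theorem~\ref{thm:zeros} implies that the coefficients of the expansion in base $q^m$ take nonnegative values. We do not claim the stronger property that they have nonnegative coefficients as polynomials in $q$.

\begin{corollary}
For $m\ge2$, $n\ge1$, and $q>0$, there are $\gamma_j(q)\ge0$ such that
\[
H_n(q,t)=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_j(q)\,t^j\prod_{i=j+1}^{n-j}(1+q^{mi}t).
\]
\end{corollary}

\begin{proof}
The $\gamma_j(q)$ are determined recursively by the lowest coefficients of $H_n$, so they are polynomials in $q$. By continuity and \eqref{eq:reciprocity}, we may assume $q<1$. Put $Q=q^m$, $s=\lfloor n/2\rfloor$, $\rho_i=\rho_{n,i}$, and $B_j=\prod_{i=j+1}^{n-j}(1+Q^it)$.

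The symmetry of $\PP(k,l,m;q)$ in $k$ and $l$ gives $\rho_i\rho_{n+1-i}=Q^{-(n+1)}$. Therefore, $H_n=B_sf_s\cdots f_1$, where $f_i=(1+t/\rho_i)(1+t/\rho_{n+1-i})$. Since $H_n$ is $Q$-spaced, we have
\[
\rho_i^2\le Q^{n+1-2i}\rho_i\rho_{n+1-i}=Q^{-2i}\qquad\text{for } i\le s.
\]
The function $x+Q^{n+1}/x$ increases for $x\ge Q^{(n+1)/2}$. Hence, for $i\le j\le s$, there is some $c\ge0$ with
\[
f_i=(1+Q^jt)(1+Q^{n+1-j}t)+ct,\qquad\text{that is,}\qquad f_iB_j=B_{j-1}+ctB_j.
\]
By downward induction on $i$, the product $B_sf_s\cdots f_{i+1}$ is a nonnegative linear combination of the polynomials $t^{j-i}B_j$ with $i\le j\le s$. The case $i=0$ is the assertion.
\end{proof}

\subsection{The failure for large \texorpdfstring{$m$}{m}}

The negative term $(\LL^3h)_4$ is the first instance of a parity effect.

\begin{proposition}
For every even $n\ge4$, we have $(\LL^3h)_n<0$ for all sufficiently large $m$.
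\end{proposition}

\begin{proof}
Let $\eta(k,l)=\prod_{i\le k,\,j\le l}(i+j-1)$. As $m\to\infty$, \eqref{eq:macmahon} gives
\[
h_{2k}\sim\frac{m^{k^2}}{\eta(k,k)},\qquad h_{2k+1}\sim\frac{2\,m^{k(k+1)}}{\eta(k,k+1)}.
\]
Since $\eta(k-1,k)\,\eta(k,k+1)=2\eta(k,k)^2$, the ratio $r_i(h)$ tends to $2$ for even $i$ and to $\infty$ for odd $i$. Now
\[
r_i(\LL h)=\frac{(r_{i-1}(h)-1)(r_{i+1}(h)-1)}{(1-r_i(h)^{-1})^2}
\]
tends to $1$ for odd $i\ge3$ and to $\infty$ for even $i\ge4$. For $a=\LL h$ and even $n$, the two sides of \eqref{eq:criterion} thus tend to $0$ and $1$, respectively.
\end{proof}

\subsection{On the Baxter numbers}

The dual Cauchy identity gives $\det(I+g)^n=\sum_\lambda s_\lambda(1^n)s_{\lambda'}(g)$. When we integrate over $\SU(m)$ with respect to the Haar probability measure, only the rectangles $\lambda=(m^k)$ survive. As $s_{(m^k)}(1^n)=\PP(k,n-k,m;1)$, we obtain
\[
h_n=\int_{\SU(m)}\det(I+g)^n\,dg.
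\]
The integrand is real, so $h$ is the moment sequence of a positive measure on $\mathbb R$. If $a_n=\int x^{n-j}\,d\nu(x)$ for $n\ge j$, then
\[
(\LL a)_n=\frac12\iint(x-y)^2(xy)^{n-j-1}\,d\nu(x)\,d\nu(y)\qquad\text{for } n\ge j+1.
\]
By induction, $(\LL^jh)_n\ge0$ whenever $n-j$ is even, for every $m$. Accordingly, $n-j$ is odd for all the negative terms found above.

For $m=2$, the measure is supported on $[0,4]$, and there is no restriction on the parity. This is a case of the fact that Stieltjes moment sequences are infinitely log-convex \cite{WZ16}. For $m\ge3$, however, $\det(I+g)$ takes negative values, so this argument does not apply. Theorem~\ref{thm:convex} shows that infinite log-convexity is indeed lost for $m\ge4$. For $m=3$, we have found no negative term, and we have no proof that none exists.

\end{document}
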